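\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}

\title[A short proof of the failure of the $H^1\times H^1$ endpoint]
{A short proof that the lacunary bilinear spherical maximal function
does not map $H^1\times H^1$ to $L^{1/2,\infty}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bilinear spherical averages, lacunary radii, Hardy space,
random selectors}

\begin{document}

\begin{abstract}
Lee, Li, Wen and Wu recently proved that the bilinear spherical maximal
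operator over $N$ suitable dyadic radii has norm at least $c_d\log(N+1)$
from $H^1(\R^d)\times H^1(\R^d)$ to $L^{1/2,\infty}(\R^d)$. We give a
short elementary proof, which treats all dimensions $d\geq1$ at once.
The test functions are sums of lattice translates of one atom, chosen
at random with probabilities governed by a string of binary digits.
No Fourier analysis or limit theorem is needed. The same argument gives
the $k$-linear version.
\end{abstract}

\maketitle

\section{Introduction and statement of the result}

The $L^p$ theory of spherical maximal functions goes back to Stein
\cite{Stein} and, in the plane, to Bourgain \cite{Bourgain}. If $d\geq2$
and only dyadic radii are allowed, the maximal operator is bounded on
$L^p(\R^d)$ for every $p>1$, by work of Calder\'on \cite{Calderon} and of
Coifman and Weiss \cite{CW}. At $p=1$ one has Christ's
$H^1\to L^{1,\infty}$ estimate \cite{Christ}. See \cite{STW,CK} for
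bounds in Orlicz spaces close to $L^1$.

We are concerned with the bilinear counterpart of Christ's estimate.
For $d\geq1$, write $\sigma$ for the rotation-invariant probability
measure on $\mathbb S^{2d-1}$, and put
$$
 \A_R(f,g)(x)=\int_{\mathbb S^{2d-1}}f(x-Ry)g(x-Rz)\,d\sigma(y,z),
 \qquad
 \B_E(f,g)=\sup_{R\in E}|\A_R(f,g)|.
$$
The choice $E=(0,\infty)$ gives the operator introduced in \cite{GGIPS},
whose open range of boundedness for $d\geq2$ was found by Jeong and Lee
\cite{JL}. The choice $E=2^{\Z}$ gives the lacunary operator
$\B_{\mathrm{lac}}$. It satisfies the H\"older bounds when both input
exponents exceed one, by Borges and Foster \cite{BF} for $d\geq2$ and by
Christ and Zhou \cite{CZ} for $d=1$. Vergara \cite{Vergara} showed for
$d\geq2$ that these bounds fail once an input exponent equals one. The
survey \cite{Borges} contains further references.

With $\|F\|_{L^{p,\infty}}=\sup_{\lambda>0}\lambda|\{|F|>\lambda\}|^{1/p}$,
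the analogue of Christ's estimate would be
\begin{equation}\label{eq:endpoint}
 \|\B_{\mathrm{lac}}(f,g)\|_{L^{1/2,\infty}}
 \lesssim\|f\|_{H^1}\|g\|_{H^1}.
\end{equation}
Lee, Li, Wen and Wu \cite[Theorem~1.1]{LLWW} disproved
\eqref{eq:endpoint}, and they later transferred their example to the
Heisenberg group \cite{LLWW2}. Our aim is to give a simpler proof of
their theorem, which we state with an explicit set of radii.

\begin{theorem}\label{thm:main}
Let $d\geq1$, $N\geq4$ and $E_N=\{8,8^2,\ldots,8^N\}$. There exist
nonzero real $f,g\in C_c^\infty(\R^d)$, both finite linear combinations
of smooth mean-zero $H^1$-atoms, for which
\begin{equation}\label{eq:main}
 \|\B_{E_N}(f,g)\|_{L^{1/2,\infty}}
 \geq c_d\log(N+1)\,\|f\|_{H^1}\|g\|_{H^1},
\end{equation}
where $c_d>0$ depends only on $d$. In particular, \eqref{eq:endpoint}
fails.
\end{theorem}

The construction in \cite{LLWW} uses a progression of radii whose ratio
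grows with $N$. Progressions of fixed ratio are deduced from it in
Section~10 of that paper.

For $k\geq3$, define $\A_R^{(k)}$ and $\B_E^{(k)}$ in the same way, by
averaging $f_1(x-Ry_1)\cdots f_k(x-Ry_k)$ over $\mathbb S^{kd-1}$. Our
argument also recovers \cite[Theorem~1.2]{LLWW}.

\begin{theorem}\label{thm:multi}
Let $k\geq3$, $d\geq1$ and $N\geq4$. There exist a set $E$ of $N$ dyadic
radii and functions $f_1,\ldots,f_k$ of the kind described in
Theorem~\ref{thm:main} for which
$$
 \|\B^{(k)}_{E}(f_1,\ldots,f_k)\|_{L^{1/k,\infty}}
 \geq c_{d,k}\log(N+1)\prod_{\nu=1}^k\|f_\nu\|_{H^1},
$$
where $c_{d,k}>0$ depends only on $d$ and $k$.
\end{theorem}

\textbf{Strategy of the proof.}
The underlying mechanism is due to Lee, Li, Wen and Wu. Random labels on
nested sets define an integer-valued function $Z$. The atoms of $f$ and
$g$ receive reciprocal densities, exponential in $Z$, and a pair of atoms
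is used at the $j$th radius when its two values of $Z$ differ by $j$.
A second moment estimate and random signs then produce a large level set.
We keep this plan and replace each of its three technical parts.

First, we put labels only at the scales numbered $1,2,4,8,\ldots$, and we
read them as the binary digits of $Z$. The increments of $Z$ then have an
explicit distribution. This replaces the local limit theorem of
\cite[Section~5]{LLWW}.

Second, we select the atoms independently from a lattice and work at one
point $x$ at a time. Seen from $x$, different radii involve different
labels, so the second moment can be computed in a few lines. This
replaces the placement of atoms along progressions, the disjointness
lemma and the overlap estimates of \cite[Sections~3, 4 and 6]{LLWW}.

Third, our atom is the difference of two bumps, placed so that the
negative part of a product of two atoms misses the sphere. This replaces
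the coarea calculation and the oscillatory integral estimates of
\cite[Sections~3 and 4]{LLWW}.

The probabilistic tools are standard. They are random selectors (as in
\cite{BourgainLambda}), the second moment method \cite[Chapter~4]{AS},
and the familiar device of isolating one coefficient by changing signs,
which we use in place of a fourth moment inequality.

\textbf{Organization.}
Section~\ref{sec:notation} defines the labels and Section~\ref{sec:atoms}
the functions. Section~\ref{sec:pairs} contains the geometry, and
Section~\ref{sec:counting} the two counting estimates.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:completion} and
Theorem~\ref{thm:multi} in Section~\ref{sec:multi}.

\section{Notation and outline of the proof}\label{sec:notation}

Until Section~\ref{sec:multi}, all constants depend only on $d$. We write
$x_1$ for the first coordinate of $x\in\R^d$ and $e_1$ for the first
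basis vector. We need only the following basic facts about $H^1$
\cite[Chapter~III]{SteinHA}. Every mean-zero function in $C_c^\infty$ is
a multiple of an atom and belongs to $H^1$. The norm is translation
invariant, and $\|f(t\,\cdot)\|_{H^1}=t^{-d}\|f\|_{H^1}$ for $t>0$.

\subsection{The radii and the labels}

Fix $N\geq4$ and put
$$
 K=\lfloor\log_2N\rfloor,\qquad R_j=8^{8dN+j}\quad(0\leq j\leq N),
 \qquad E=\{R_1,\ldots,R_N\}.
$$
Since $\A_R(f(t\,\cdot),g(t\,\cdot))(x)=\A_{tR}(f,g)(tx)$, dilation by
$t=R_0$ shows that it suffices to prove \eqref{eq:main} with $E$ in place
of $E_N$.

For $0\leq i\leq K$, let $\mathcal D_i$ be the partition of $\R$ into
half-open dyadic intervals of length $\ell_i=R_{2^i}$. Give all these
intervals independent labels $\omega(I)$, uniformly distributed on
$\{0,1\}$. For $a\in\Z^d$, let $I_i(a)\in\mathcal D_i$ be the interval
containing $a_1$, and set
$$
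 Z_a=\sum_{i=0}^{K-1}2^i\,\omega(I_i(a)).
$$
Note that $0\leq Z_a<N$.

\subsection{Outline of the proof of Theorem~\ref{thm:main}}

Let $\Omega=B(0,R_N)$. We construct random functions $f,g$ whose Hardy
norms have expectation $O(|\Omega|)$. For each $x\in\Omega$ we describe
certain \emph{matched} pairs of atoms, each of which, if present,
contributes a term of size $\gtrsim K$ to one of the averages
$\A_{R_j}(f,g)(x)$. Every block $2^n<j<2^{n+1}$ supplies
$\gtrsim1/K$ such pairs in expectation, and there are $K-1$ blocks. We
deduce that $\B_E(f,g)(x)\gtrsim K$ with probability bounded below.
Integration over $\Omega$ then gives the theorem.

\section{Atoms on the lattice}\label{sec:atoms}

Fix a nonnegative $\psi\in C_c^\infty(B(0,3d))$ that equals one on
$B(0,2d)$, and let
$$
 \phi=\psi-\psi(\cdot-14d\,e_1),\qquad \phi_a=\phi(\cdot-a).
$$
Each $\phi_a$ has mean zero. Let $\Lambda=\Z^d\cap B(0,2R_N)$ and
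$\tau=(KR_0^{2d-1})^{-1/2}$. For $a,b\in\Lambda$, put
$$
 p_a=\tau\,8^{(2d-1)Z_a},\qquad q_b=\tau\,8^{-(2d-1)Z_b}.
$$
The two properties of these numbers that we use are
\begin{gather}
 p_a,\,q_b\leq8^{2dN}R_0^{1/2-d}<1,\label{eq:small}\\
 p_aq_b=K^{-1}R_j^{1-2d}\quad\text{whenever }Z_b-Z_a=j\geq1.
 \label{eq:product}
\end{gather}

Given the labels, choose independent selectors $\xi_a,\eta_b\in\{0,1\}$
with means $p_a,q_b$. Then choose independent uniform signs
$\varepsilon_a,\delta_b\in\{-1,1\}$, and define
$$
 f=\sum_{a\in\Lambda}\varepsilon_a\frac{\xi_a}{p_a}\,\phi_a,\qquad
 g=\sum_{b\in\Lambda}\delta_b\frac{\eta_b}{q_b}\,\phi_b,\qquad
 W=\sum_{a\in\Lambda}\Bigl(\frac{\xi_a}{p_a}+\frac{\eta_a}{q_a}\Bigr).
$$
Only finitely many labels enter, so the probability space may be taken
finite. Each of the $2\#\Lambda$ fractions in $W$ has mean one. Hence
\begin{equation}\label{eq:hardy}
 \|f\|_{H^1}+\|g\|_{H^1}\leq\|\phi\|_{H^1}W,\qquad
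 \E W=2\#\Lambda\lesssim|\Omega|.
\end{equation}

\section{Atom pairs near a spherical cap}\label{sec:pairs}

Consider the cap
$$
 \Sigma=\bigl\{\zeta\in\mathbb S^{2d-1}:
 |\zeta-(\tfrac35e_1,\tfrac45e_1)|\leq\tfrac1{100}\bigr\}.
$$
For $x\in\R^d$, $R>200d$ and $\kappa\in\{-1,1\}$, let
$\Gamma(x,R,\kappa)$ be the set of $(a,b)\in\Z^d\times\Z^d$ at distance
at most $d$ from $(x,x)+\kappa R\Sigma$. For such a pair, $a-x$ and
$b-x$ lie within $R/50$ of $\frac35\kappa Re_1$ and $\frac45\kappa Re_1$,
respectively. Therefore
\begin{equation}\label{eq:position}
 \frac R2<\kappa(u_1-x_1)\leq|u-x|<R\quad\text{for }u\in\{a,b\},
 \qquad |a_1-b_1|>\frac R8.
\end{equation}

\begin{lemma}\label{lem:geometry}
Let $\Gamma=\Gamma(x,R,\kappa)$.
\begin{enumerate}
\item[(i)] We have $\#\Gamma\approx R^{2d-1}$, and each point of $\Z^d$
occurs in $O(R^{d-1})$ pairs of $\Gamma$.
\item[(ii)] There is $c_0>0$ such that
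$\A_R(\phi_a,\phi_b)(x)\geq c_0R^{1-2d}$ for all $(a,b)\in\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S\subset\R^{2d}$ be the sphere with center $(x,x)$ and radius $R$.

(i) The unit cubes centered at the points of $\Gamma$ lie within distance
$2d$ of $S$, so $\#\Gamma\lesssim R^{2d-1}$. They cover the cap
$(x,x)+\kappa R\Sigma$, and each meets $S$ in a set of area $O(1)$, so
$\#\Gamma\gtrsim R^{2d-1}$.

On $\Gamma$ we have $|a-x|^2+|b-x|^2=R^2+O(R)$ and $|b-x|\approx R$. Thus
$a$ determines $|b-x|$ up to $O(1)$. This confines $b$ to a shell in
$\R^d$ containing $O(R^{d-1})$ lattice points. The same holds with $a$
and $b$ exchanged.

(ii) The quantity to be estimated is the mean of $\phi_a\otimes\phi_b$
over $S$. Choose $\zeta\in\Sigma$ such that $w=(x,x)+\kappa R\zeta$ is
within distance $d$ of $(a,b)$. Then $\phi_a\otimes\phi_b=1$ on $B(w,d)$,
and this ball contains a proportion $\gtrsim R^{1-2d}$ of $S$. It remains
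to show that $\phi_a\otimes\phi_b\geq0$ on $S$.

Suppose that $\phi_a\otimes\phi_b$ is negative at $w+h$. One factor is
then positive and the other negative. So $w+h$ is within $3\sqrt2\,d$ of
$(a,b)+14d\,e$, where $e$ is $(e_1,0)$ or $(0,e_1)$, and hence
$|h-14d\,e|\leq6d$. Since $e\cdot\zeta\geq1/2$, we get $h\cdot\zeta\geq d$
and $|h|\leq20d$. If $w+h$ were on $S$, we would have
$$
 2Rd\leq2R\,|h\cdot\zeta|=|h|^2\leq400d^2,
$$
contrary to $R>200d$.
\end{proof}

\section{Counting the matched pairs}\label{sec:counting}

Fix $x\in\Omega$. Let $J$ be the set of integers $j$ such that
$2^n<j<2^{n+1}$ for some $1\leq n\leq K-1$. For such $j$ and $n$,
\begin{equation}\label{eq:between}
 8\ell_n\leq R_j\leq\ell_{n+1}/8.
\end{equation}
We can therefore choose $\kappa_j\in\{-1,1\}$ so that $x_1$ and
$x_1+\kappa_jR_j$ lie in the same interval of $\mathcal D_{n+1}$. Put
$\Gamma_j=\Gamma(x,R_j,\kappa_j)$. These sets are not random, and by
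\eqref{eq:position} they are disjoint subsets of $\Lambda\times\Lambda$.
Define
$$
 G_j=\{(a,b)\in\Gamma_j:Z_b-Z_a=j\},\qquad
 G=\bigcup_{j\in J}G_j,\qquad M_j=R_j^{1-2d}\,\#G_j.
$$
We call the elements of $G$ the matched pairs.

\begin{lemma}\label{lem:labels}
The random variables $M_j$, $j\in J$, are independent. They satisfy
$0\leq M_j\lesssim1$ and $\sum_{j\in J}\E M_j\gtrsim K$.
\end{lemma}

\begin{proof}
The bound $M_j\lesssim1$ follows from Lemma~\ref{lem:geometry}(i). Let
$2^n<j<2^{n+1}$ and $(a,b)\in\Gamma_j$. By \eqref{eq:position}, both
$a_1$ and $b_1$ lie between $x_1$ and $x_1+\kappa_jR_j$, so
$I_i(a)=I_i(b)$ for $i>n$. Also $|a_1-b_1|>\ell_n$ by \eqref{eq:position}
and \eqref{eq:between}, so $I_i(a)\neq I_i(b)$ for $i\leq n$. Thus
\begin{equation}\label{eq:digits}
 Z_b-Z_a=\sum_{i=0}^n2^i\omega(I_i(b))-\sum_{i=0}^n2^i\omega(I_i(a)),
\end{equation}
where all $2n+2$ intervals are distinct.

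These intervals have length at most $R_j/8$, so by \eqref{eq:position}
they lie in
$$
 \{t\in\R:R_j/4<|t-x_1|<2R_j\}.
$$
These sets are disjoint for different $j$. Hence the $M_j$ depend on
disjoint families of labels and are independent.

By uniqueness of binary expansions, the two sums in \eqref{eq:digits} are
independent and uniform on $\{0,\ldots,2^{n+1}-1\}$. Their difference
equals $j$ with probability $(2^{n+1}-j)/4^{n+1}$. Since
$\#\Gamma_j\gtrsim R_j^{2d-1}$,
$$
 \sum_{2^n<j<2^{n+1}}\E M_j
 \gtrsim\sum_{2^n<j<2^{n+1}}\frac{2^{n+1}-j}{4^{n+1}}
 =\frac{1-2^{-n}}8\geq\frac1{16}.
$$
Summing over $1\leq n\leq K-1$ finishes the proof.
\end{proof}

We next count the matched pairs whose two atoms are both selected.

\begin{proposition}\label{prop:selected}
Let $Y=\sum_{(a,b)\in G}\xi_a\eta_b$. Then $\PP(Y>0)\geq c_1$, where
$c_1>0$ is independent of $x$ and $N$.
\end{proposition}

\begin{proof}
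By \eqref{eq:product}, the mean of $Y$ given the labels is
$$
 m=\sum_{(a,b)\in G}p_aq_b=\frac1K\sum_{j\in J}M_j.
$$
Lemma~\ref{lem:labels} gives
\begin{equation}\label{eq:m}
 \E Y=\E m\gtrsim1,\qquad
 \operatorname{Var}m\leq\frac1{K^2}\sum_{j\in J}\E M_j^2\lesssim\E m.
\end{equation}
Expand $Y^2$ as a sum over $(a,b),(a',b')\in G$. Given the labels, the
terms with $a\neq a'$ and $b\neq b'$ have total mean at most $m^2$. Hence
$$
 \E[Y^2\mid\omega]\leq m^2+\sum_{(a,b)\in G}p_aq_b
 \Bigl(1+\sum_{b':\,(a,b')\in G}q_{b'}+\sum_{a':\,(a',b)\in G}p_{a'}\Bigr).
$$
By Lemma~\ref{lem:geometry}(i) and \eqref{eq:small}, each inner sum is at
most a constant times
$$
 NR_N^{d-1}\cdot8^{2dN}R_0^{1/2-d}\leq N8^{3dN}R_0^{-1/2}=N8^{-dN}\leq1.
$$
So $\E[Y^2\mid\omega]\leq m^2+Cm$, and \eqref{eq:m} gives
$\E Y^2\leq(\E Y)^2+C'\,\E Y$. By the Cauchy--Schwarz inequality,
\[
 \PP(Y>0)\geq\frac{(\E Y)^2}{\E Y^2}\geq\frac{\E Y}{\E Y+C'}\gtrsim1.
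 \qedhere
\]
\end{proof}

\section{Completion of the bilinear proof}\label{sec:completion}

\subsection{Changing two signs}

Keep $x\in\Omega$ fixed. Condition on labels and selectors for which
$Y>0$, and pick $j\in J$ and $(a,b)\in G_j$ with $\xi_a=\eta_b=1$.
Condition also on all signs other than $\varepsilon_a$ and $\delta_b$. By
bilinearity,
$$
 \A_{R_j}(f,g)(x)=\alpha\,\varepsilon_a\delta_b+\beta\,\varepsilon_a
 +\gamma\,\delta_b+\theta
$$
with fixed real coefficients. Lemma~\ref{lem:geometry}(ii) and
\eqref{eq:product} give
$$
 \alpha=\frac{\A_{R_j}(\phi_a,\phi_b)(x)}{p_aq_b}\geq c_0K.
$$
Now $\alpha$ is the average of $\varepsilon_a\delta_b\,\A_{R_j}(f,g)(x)$
over the four values of $(\varepsilon_a,\delta_b)$. At least one of these
values therefore makes $|\A_{R_j}(f,g)(x)|\geq c_0K$. With
Proposition~\ref{prop:selected}, this yields
\begin{equation}\label{eq:pointwise}
 \PP\bigl(\B_E(f,g)(x)\geq c_0K\bigr)\geq c_1/4\qquad(x\in\Omega).
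\end{equation}

\subsection{The level set and the norms}

Let $U=\{x\in\Omega:\B_E(f,g)(x)\geq c_0K\}$. Integrating
\eqref{eq:pointwise} gives $\E|U|\geq c_1|\Omega|/4$. By
\eqref{eq:hardy}, there is $c_2>0$, depending only on $d$, such that
$\E(|U|-c_2W)>0$. Fix an outcome with $|U|>c_2W$. Then $U$ is nonempty,
so $f$ and $g$ are nonzero. Using \eqref{eq:hardy} again,
$$
 \|\B_E(f,g)\|_{L^{1/2,\infty}}\geq\tfrac12c_0K|U|^2
 \gtrsim KW^2\gtrsim K\,\|f\|_{H^1}\|g\|_{H^1}.
$$
Since $K\approx\log(N+1)$, this proves \eqref{eq:main}. As
$\B_{E_N}\leq\B_{\mathrm{lac}}$ for every $N$, the estimate
\eqref{eq:endpoint} fails, and Theorem~\ref{thm:main} is proved. \qed

\section{The multilinear extension}\label{sec:multi}

We now prove Theorem~\ref{thm:multi}. Constants may depend on $d$ and
$k$. Fix positive numbers $t_1,\ldots,t_k$ with $\sum t_\nu^2=1$ and
$t_1\neq t_2$. Let $L$ be a power of two so large that every $t_\nu$,
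every $1-t_\nu$, and $|t_1-t_2|$ are at least $3/L$. Put $R_j=L^jR_0$,
where $R_0$ is a power of two, sufficiently large in terms of $N$, $d$
and $k$. With these radii, define $K$, $E$, $\Omega$, $\Lambda$, $J$,
$\kappa_j$ and $Z_a$ as before.

\subsection{Atom tuples near a cap}

Let $\Sigma\subset\mathbb S^{kd-1}$ be the cap of radius $1/(2L)$ about
$(t_1e_1,\ldots,t_ke_1)$. For $x\in\Omega$ and $j\in J$, let $\Gamma_j$
consist of the tuples $(a^1,\ldots,a^k)\in(\Z^d)^k$ within distance $kd$
of $(x,\ldots,x)+\kappa_jR_j\Sigma$. For large $R_0$, each $a^\nu-x$ is
at distance less than $R_j/L=R_{j-1}$ from $\kappa_jR_jt_\nu e_1$. So
\eqref{eq:position} becomes
\begin{equation}\label{eq:multi-position}
 2R_{j-1}<\kappa_j(a^\nu_1-x_1)\leq|a^\nu-x|<R_j-2R_{j-1},\qquad
 |a^1_1-a^2_1|>R_{j-1}.
\end{equation}
As in Lemma~\ref{lem:geometry}(i), $\#\Gamma_j\approx R_j^{kd-1}$. If all
but $r$ entries of a tuple are fixed, where $1\leq r<k$, the free entries
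form a point of a shell in $\R^{rd}$ of radius $\approx R_j$ and width
$O(1)$. They can therefore be chosen in $O(R_j^{rd-1})$ ways.

Take a nonnegative $\psi\in C_c^\infty(B(0,3kd))$ equal to one on
$B(0,2kd)$, and let $\phi=\psi-\psi(\cdot-Te_1)$ with $T\geq6kd$. Given a
tuple in $\Gamma_j$, choose $\zeta\in\Sigma$ so that
$w=(x,\ldots,x)+\kappa_jR_j\zeta$ is within distance $kd$ of it. The
function $\phi_{a^1}\otimes\cdots\otimes\phi_{a^k}$ equals one on
$B(w,kd)$. If it is negative at $w+h$, then $h=Te+O(1)$, uniformly in
$T$, for some nonzero $e\in\{0,e_1\}^k$. Since $e\cdot\zeta\geq2/L$, we
can fix $T=T(d,k)$ so that this forces $h\cdot\zeta\geq1$. Then
$|h|\lesssim1$, and $2R_j|h\cdot\zeta|=|h|^2$ is impossible for large
$R_0$. As in Lemma~\ref{lem:geometry}(ii), we conclude that
\begin{equation}\label{eq:multi-lower}
 \A^{(k)}_{R_j}(\phi_{a^1},\ldots,\phi_{a^k})(x)\gtrsim R_j^{1-kd}.
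\end{equation}

\subsection{The functions and the matched tuples}

Put $\tau=(KR_0^{kd-1})^{-1/k}$ and
$$
 p^1_a=\tau L^{(kd-1)Z_a},\qquad p^2_a=\tau L^{-(kd-1)Z_a},\qquad
 p^\nu_a=\tau\quad(3\leq\nu\leq k).
$$
These numbers are at most $L^{kdN}R_0^{1/k-d}$, which is less than one
for large $R_0$. Given the labels, choose independent selectors
$\xi_a^\nu$ with means $p_a^\nu$ and independent signs
$\varepsilon_a^\nu$, and set
$$
 f_\nu=\sum_{a\in\Lambda}\varepsilon_a^\nu\frac{\xi_a^\nu}{p_a^\nu}\,\phi_a,
 \qquad
 W=\sum_{\nu=1}^k\sum_{a\in\Lambda}\frac{\xi_a^\nu}{p_a^\nu}.
$$
Then $\|f_\nu\|_{H^1}\lesssim W$ and $\E W\lesssim|\Omega|$.

Let $G_j$ be the set of tuples in $\Gamma_j$ with $Z_{a^2}-Z_{a^1}=j$.
For these matched tuples, $\prod_\nu p^\nu_{a^\nu}=K^{-1}R_j^{1-kd}$. By
\eqref{eq:multi-position}, formula \eqref{eq:digits} holds for
$(a^1,a^2)$, and its intervals are distinct and lie in
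$\{t:R_{j-1}<|t-x_1|<R_j\}$. Hence Lemma~\ref{lem:labels} holds for
$M_j=R_j^{1-kd}\#G_j$, with the same proof.

Let $Y$ count the matched tuples with
$\xi^1_{a^1}=\cdots=\xi^k_{a^k}=1$. Its mean given the labels is again
$m=K^{-1}\sum_jM_j$. In $\E[Y^2\mid\omega]$, pairs of equal tuples
contribute $m$, and pairs differing in every entry contribute at most
$m^2$. For $1\leq r<k$, pairs differing in exactly $r$ entries contribute
at most
$$
 C_N\,R_0^{rd-1}\,R_0^{r(1/k-d)}\,m=C_NR_0^{r/k-1}m,
$$
where $C_N$ does not depend on $R_0$. This is at most $m$ for large
$R_0$. The proof of Proposition~\ref{prop:selected} now gives
$\PP(Y>0)\gtrsim1$.

\subsection{Signs and norms}

Suppose that $Y>0$, pick a selected tuple in some $G_j$, and fix all
signs except the $k$ attached to it. By \eqref{eq:multi-lower}, the
product of these $k$ signs has coefficient at least $cK$ in
$\A^{(k)}_{R_j}(f_1,\ldots,f_k)(x)$. So one of their $2^k$ values gives
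this average modulus at least $cK$. It follows that
$U=\{x\in\Omega:\B_E^{(k)}(f_1,\ldots,f_k)(x)\geq cK\}$ satisfies
$\E|U|\gtrsim|\Omega|$. As in Section~\ref{sec:completion}, some outcome
has $|U|>c'W$. For this outcome the $f_\nu$ are nonzero, and
$$
 \|\B^{(k)}_E(f_1,\ldots,f_k)\|_{L^{1/k,\infty}}\gtrsim K|U|^k
 \gtrsim KW^k\gtrsim K\prod_{\nu=1}^k\|f_\nu\|_{H^1}.
$$
Theorem~\ref{thm:multi} follows. \qed

\end{document}
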